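\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{parag}[theorem]{}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\isom}{\cong}

\begin{document}

\title[Translates of contractible hypersurfaces]{Translates of\\ contractible hypersurfaces of affine space}
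\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Zaidenberg's Isotriviality Conjecture in every dimension $n\ge3$, by giving a polynomial whose zero set is smooth and contractible and no two of whose fibres are isomorphic. We then show that a contractible zero set always forces the monodromy group to be cyclic and the pure Hodge structures of the general fibre to be constant. Finally we determine the rational matrices which occur as monodromy when the zero set is smooth. Many of them have infinite order.
\end{abstract}

\maketitle

Let $p\in\C[x_1,\dots,x_n]$ be a nonconstant polynomial and, for $c\in\C$, let $X_c=p^{-1}(c)$. The hypersurfaces $X_c$ are the {\it translates\/} of $X_0$. One calls $p$ {\it isotrivial\/} if its general fibres are isomorphic to one another. This is the case, for instance, when $p$ is a semi-invariant of nonzero weight for an algebraic action of $\C^*$ on $\C^n$. Zaidenberg's Isotriviality Conjecture, recorded in \cite{Za:problems}, reads as follows: {\it if the hypersurface $\{p=0\}$ is reduced, irreducible and contractible, then $p$ is isotrivial.}

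The conjecture holds for $n=2$. Indeed, by the theorems of Abhyankar--Moh \cite{AM}, Suzuki \cite{Su} and Lin--Zaidenberg \cite{LZ}, such a $p$ is then weighted homogeneous in suitable coordinates. In higher dimension there are many more contractible hypersurfaces; see \cite{tDP}, \cite{Ka}, \cite{CD}, \cite{KR}, \cite{KZ} and the survey \cite{Za:survey}. Many of them, such as Russell's cubic $x+x^2y+z^2+t^3=0$, are again defined by semi-invariants. On the topological side, the relation between the special fibres of a polynomial and its monodromy is studied in \cite{Br}, \cite{Ne}, \cite{NN} and \cite{DN}, among other places. We know of no published proof or counterexample for any $n\ge3$.

We show that the conjecture is false for all $n\ge3$, even when $X_0$ is smooth, and we prove a weaker statement which can take its place.

\medskip
Section~\ref{sec:surface} is about the polynomial
\begin{equation}\label{eq:p}
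p=\frac{(1+z+z^2x)^7-(1+z+z^2y)^6-z}{z^2}\ \in\ \C[x,y,z].
\end{equation}
Its zero set is a smooth contractible surface. Theorem~\ref{thm:surface} states that {\it $X_c\times\C^r$ and $X_{c'}\times\C^r$ are never isomorphic if $c\neq c'$.} The polynomial itself is not new. Equations of this shape were used by Kaliman and Makar-Limanov, extending \cite{tDP}, to embed contractible surfaces of logarithmic Kodaira dimension one in $\C^3$ (see \cite{Za:survey}). Our observation is that each $X_c$ with $c\neq0$ remembers the point onto which a certain line is contracted, and that this point moves with $c$. Producing moduli by moving the center of a blowing-up is a familiar device; compare \cite{FZ}.

Section~\ref{sec:acyclic} gives the part of the conjecture that survives. If $X_0$ is acyclic, with arbitrary singularities, then {\it the sheaves $R^kp_*\Q$ are locally constant on $\C^*$} (Theorem~\ref{thm:acyclic}). So the monodromy group is generated by a single operator $T$, and the weight-graded pieces of the cohomology of a general fibre do not depend on that fibre (\ref{cor:hodge}).

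Section~\ref{sec:piecewise} develops a method for constructing smooth contractible hypersurfaces while keeping track of $T$.

Section~\ref{sec:monodromy} applies that method. By Theorem~\ref{thm:monodromy}, {\it a rational matrix occurs as the monodromy, in positive degree, of a polynomial with smooth contractible zero set if and only if each of its eigenvalues is a root of unity whose order has at least two distinct prime factors.} In particular the Jordan blocks are unrestricted, whereas $T$ has finite order for an isotrivial polynomial. Thus the conjecture also fails for a topological reason. An explicit example is the quartic
\begin{equation}\label{eq:quartic}
x+u(s^2-s+x-xsv)+z^2+t^3
\end{equation}
in six variables (\ref{prop:quartic}).

\medskip
\noindent{\bf Conventions.}
A {\it variety\/} is a reduced quasi-projective scheme over $\C$, possibly reducible or disconnected. Topological terms refer to the classical topology. The letter $\F$ stands for a field of any characteristic, and coefficients are in $\F$ unless others are indicated. A nonempty space is {\it $\F$-acyclic\/} if its reduced homology over $\F$ vanishes. Recall that a simply connected variety which is $\F$-acyclic for every $\F$ is contractible. The $m$-th cyclotomic polynomial is written $\Phi_m$, and $N_m(T)=1+T+\dots+T^{m-1}$.

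\section{A contractible surface with pairwise non isomorphic translates}
\label{sec:surface}

\begin{parag}\label{par:notation}
In this section $p$ is given by \eqref{eq:p}. Put
$$
P=1+z+z^2x,\qquad Q=1+z+z^2y .
$$
Then $(x,y,z)\mapsto(P,Q,z)$ is a birational endomorphism of $\C^3$. It restricts to an automorphism of $\{z\neq0\}$ and contracts the plane $\{z=0\}$ to the point $(1,1,0)$. Since $P^7-Q^6\equiv z+(7x-6y+6)z^2 \pmod{z^3}$, the expression \eqref{eq:p} is a polynomial, and
\begin{equation}\label{eq:plane}
p(x,y,0)=7x-6y+6 .
\end{equation}
So $L_c=X_c\cap\{z=0\}$ is a line. In the coordinates $(P,Q,z)$ we have
\begin{equation}\label{eq:open}
X_c\setminus L_c=\{\,P^7-Q^6=z+cz^2,\ \ z\neq0\,\}.
\end{equation}
Let $\pi_c:X_c\to\C^2$ be the morphism $(P,Q)$.
\end{parag}

\begin{lemma}\label{lem:basic}
\mbox{}
\begin{enumerate}
\item The polynomial $p$ has no critical point, and every $X_c$ is irreducible.
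\item The morphism $\pi_c$ has exactly one infinite fibre, the one over $(1,1)$.
\item The surface $X_0$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:plane} there is no critical point on $\{z=0\}$. Elsewhere we use the coordinates $(P,Q,z)$. A critical point would satisfy $P=Q=0$, and there $\partial p/\partial z=z^{-2}\neq0$. The surface \eqref{eq:open} is irreducible because $Q^6+z+cz^2$ is not a seventh power, and it is dense in $X_c$ because $L_c$ is a curve.

(b) By \eqref{eq:open}, $\pi_c$ has finite fibres on $X_c\setminus L_c$; and $\pi_c(L_c)=\{(1,1)\}$.

(c) This is known, but the proof is short. The map $\pi_0$ identifies $X_0\setminus L_0$ with $\C^2\setminus\Gamma$, where $\Gamma=\{P^7=Q^6\}$ is irreducible and homeomorphic to $\C$. By \eqref{eq:plane}, $z=P^7-Q^6$ is a local equation of $L_0$ in $X_0$. Consider a small disc transversal to $L_0$. Its boundary is mapped to a loop near the smooth point $(1,1)$ of $\Gamma$, along which $P^7-Q^6$ winds once. This loop is a meridian of $\Gamma$. The fundamental group of $\C^2\setminus\Gamma$ is generated by the conjugates of a meridian and maps onto that of $X_0$, so $X_0$ is simply connected.

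The Euler characteristic of $X_0$ is $\chi(\C^2\setminus\Gamma)+\chi(L_0)=1$. A smooth affine surface has the homotopy type of a $2$-complex, so $H_2(X_0;\Z)$ is free of rank $0$ and $X_0$ is contractible.
\end{proof}

\begin{parag}\label{par:khov}
For an irreducible variety $Z$, let $\Omega(Z)$ be the space of regular $2$-forms on a smooth projective model of $Z$. It depends only on the function field, and pull-back gives $\Omega(Z\times\C^r)=\Omega(Z)$.

We need the following result of Khovanskii \cite{Kh}. Let $G(y_1,y_2,y_3)$ be a Laurent polynomial with three-dimensional Newton polytope, nondegenerate with respect to that polytope, and let $Z\subset(\C^*)^3$ be its zero set. Then $\Omega(Z)$ has a basis consisting of the residues along $Z$ of the forms
$$
\frac{y^a}{G}\,\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}\wedge\frac{dy_3}{y_3},
$$
where $a$ runs through the interior lattice points of the polytope. Nondegeneracy is automatic when the exponents occurring in $G$ are affinely independent.
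\end{parag}

\begin{lemma}\label{lem:forms}
We have $\Omega(X_0)=0$. If $c\neq0$, then the function field of $X_c$ is the quadratic extension $K_c$ of $\C(P,Q)$ generated by
$$
w=1+2cz,\qquad w^2=1+4c(P^7-Q^6),
$$
and $\Omega(X_c)$ has the basis $\eta,\ P\eta,\ Q\eta$, where $\eta=w^{-1}dP\wedge dQ$.
\end{lemma}

\begin{proof}
The description of $K_c$ and the rationality of $X_0$ follow from \eqref{eq:open}. For $c\neq0$, apply \ref{par:khov} to $w^2-1-4c(P^7-Q^6)$. The interior lattice points are the triples of positive integers $(i,j,h)$ with $i/7+j/6+h/2<1$. This means $h=1$ and $6i+7j<21$, so $(i,j)$ is one of $(1,1)$, $(2,1)$, $(1,2)$. The corresponding residue is a nonzero multiple of $P^{i-1}Q^{j-1}\eta$.
\end{proof}

For $c\neq0$, let $\Gamma_c\subset\proj^2$ be the closure of the irreducible curve $P^7-Q^6+\frac1{4c}=0$, and let $L_\infty$ be the line at infinity. Since $\Gamma_c$ has odd degree, the branch locus in $\proj^2$ of $K_c/\C(P,Q)$ is $\Gamma_c\cup L_\infty$.

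\begin{lemma}\label{lem:proj}
Let $c,c'\in\C^*$ and let $g$ be an automorphism of $\proj^2$ which maps $\Gamma_c\cup L_\infty$ onto $\Gamma_{c'}\cup L_\infty$. Then $g(P,Q)=(\alpha P,\gamma Q)$, where $\alpha^7=\gamma^6=c/c'$.
\end{lemma}

\begin{proof}
Comparing degrees gives $g(L_\infty)=L_\infty$. So $g=(P',Q')$ is an affine map, and for some $\lambda\in\C^*$ we have
$$
(P')^7-(Q')^6+\tfrac1{4c'}=\lambda\big(P^7-Q^6+\tfrac1{4c}\big).
$$
The terms of degree $7$ show that $P'=\alpha P+\beta$. Differentiating with respect to $Q$, we find that $(Q')^5$ is a constant multiple of $Q^5$, so $Q'=\gamma Q$. Differentiating with respect to $P$ then gives $\beta=0$. Hence $\alpha^7=\gamma^6=\lambda=c/c'$.
\end{proof}

\begin{theorem}\label{thm:surface}
Let $n\ge3$ and regard \eqref{eq:p} as a polynomial in $n$ variables. Its zero set is reduced, irreducible, smooth and contractible, and no two of its fibres are isomorphic. In particular, the Isotriviality Conjecture is false for every $n\ge3$.
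\end{theorem}

\begin{proof}
The fibres are the varieties $X_c\times\C^r$, where $r=n-3$. The assertions about the zero set follow from \ref{lem:basic}.

Let $\theta:X_c\times\C^r\to X_{c'}\times\C^r$ be an isomorphism. Then $\theta^*\Omega(X_{c'})=\Omega(X_c)$. By \ref{lem:forms}, if one of $c,c'$ is zero then both are. Assume that neither is zero. The forms $\eta,P\eta,Q\eta$ of $X_{c'}$ pull back to $\ell_0\eta,\ell_1\eta,\ell_2\eta$, where $\ell_0,\ell_1,\ell_2$ is a basis of the span of $1,P,Q$. Thus
$$
\theta^*P=\ell_1/\ell_0,\qquad \theta^*Q=\ell_2/\ell_0 .
$$
Writing $\pi_c$ also for the map $(P,Q)$ on $X_c\times\C^r$, we obtain an automorphism $g$ of $\proj^2$ such that $\pi_{c'}\circ\theta=g\circ\pi_c$.

The field $K_c$ is the algebraic closure of $\C(P,Q)$ in the function field of $X_c\times\C^r$. Therefore $\theta^*K_{c'}=K_c$, and $g$ maps the branch locus of $K_c$ onto that of $K_{c'}$. By \ref{lem:proj}, $g(P,Q)=(\alpha P,\gamma Q)$ with $\alpha^7=c/c'$. Finally, by \ref{lem:basic}(b), $(1,1)$ is the only point over which $\pi_c$ has a fibre of dimension $r+1$, and the same holds for $\pi_{c'}$. So $g$ fixes $(1,1)$. Hence $\alpha=1$ and $c=c'$.
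\end{proof}

\section{Polynomials with an acyclic fibre}
\label{sec:acyclic}

In this section $p:\C^n\to\C$ is an arbitrary nonconstant polynomial.

\begin{parag}\label{par:standard}
We recall some standard facts; see \cite{Br}, \cite{NN}, \cite{Di}. There is a finite set $B\subset\C$, which we take to contain $0$, such that $p$ is a smooth locally trivial fibration over $U=\C\setminus B$. Choose small disjoint open discs centered at the points $b\in B$. Let $E_b$ be the inverse image of the disc at $b$, and let $Y_b\subset E_b$ be a fibre other than $X_b$. Put $E=E_0$ and $Y=Y_0$. The stalk of $R^kp_*\F$ at $b$ is $H^k(E_b)$. Joining the discs by paths and using excision, one obtains an isomorphism
\begin{equation}\label{eq:sum}
H^k(\C^n,Y)\ \isom\ \bigoplus_{b\in B}H^k(E_b,Y_b),
\end{equation}
whose component at $b=0$ is the restriction map.

We write $T$ for the monodromy along a small circle around $0$, acting on the homology or the cohomology of $Y$. By the Monodromy Theorem, its eigenvalues on $H^k(Y;\C)$ are roots of unity.
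\end{parag}

\begin{lemma}\label{lem:inj}
The restriction map $H^k(E)\to H^k(Y)$ is injective for every $k$.
\end{lemma}

\begin{proof}
The coboundary $H^{k-1}(Y)\to H^k(\C^n,Y)$ is surjective since $\C^n$ is contractible. The restriction $H^k(\C^n,Y)\to H^k(E,Y)$ is surjective by \eqref{eq:sum}. So the coboundary $H^{k-1}(Y)\to H^k(E,Y)$ is surjective, and the exact sequence of the pair $(E,Y)$ gives the claim.
\end{proof}

The next result makes no assumption on the singularities of $X_0$, whether at finite distance or at infinity.

\begin{theorem}\label{thm:acyclic}
If $X_0$ is $\F$-acyclic, then all the sheaves $R^kp_*\F$ are locally constant on $\C^*$. In particular, the image of $\pi_1(U)$ in $\GL(H^k(Y))$ is generated by $T$.
\end{theorem}

\begin{proof}
We first show that $H^*(E,X_0)=0$. Let $j:E\setminus X_0\to E$ and $i:X_0\to E$ be the inclusions. Let $\rho:\widetilde E\to E\setminus X_0$ be the infinite cyclic covering defined by $\log p$. The space $\widetilde E$ is fibred over a half-plane, so it is homotopy equivalent to $Y$. Put $\Lcal=\rho_*\F$; this is a locally constant sheaf whose stalk is the space of all functions $\Z\to\F$. If $\tau$ generates the group of the covering, we have an exact sequence
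$$
0\to\F\to\Lcal\xrightarrow{\ \tau-1\ }\Lcal\to0 .
$$
Apply $j_!$ and put $A^k=H^k(E,j_!\Lcal)$. This gives an exact sequence
\begin{equation}\label{eq:wang}
A^{k-1}\xrightarrow{\tau-1}A^{k-1}\to H^k(E,X_0)\xrightarrow{\ \kappa\ }A^k\xrightarrow{\tau-1}A^k .
\end{equation}

The spaces $A^k$ have finite dimension. To see this, consider the triangle $j_!\Lcal\to Rj_*\Lcal\to i_*i^*Rj_*\Lcal$. The middle term has hypercohomology $H^*(\widetilde E)=H^*(Y)$. The complex $i^*Rj_*\Lcal$ is by definition the complex of nearby cycles of $p$. It is bounded and algebraically constructible on $X_0$, so its hypercohomology is finite dimensional (\cite[Ch.~4]{Di}).

The map $\kappa$, followed by $A^k\to H^k(E\setminus X_0,\Lcal)=H^k(Y)$, equals the composite
$$
H^k(E,X_0)\to H^k(E)\to H^k(Y).
$$
The first of these arrows is injective because $X_0$ is $\F$-acyclic, and the second is injective by \ref{lem:inj}. So $\kappa$ is injective for all $k$. By \eqref{eq:wang}, $\tau-1$ is then surjective on every $A^k$, hence bijective. Using \eqref{eq:wang} once more, we get $H^k(E,X_0)=0$.

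Thus $E$ is $\F$-acyclic, and $H^k(\C^n,Y)\to H^k(E,Y)$ is bijective. By \eqref{eq:sum}, $H^*(E_b,Y_b)=0$ for all $b\neq0$. In other words, the stalk of $R^kp_*\F$ at such a point $b$ maps isomorphically to the nearby stalks. This proves the theorem.
\end{proof}

\begin{parag}\label{par:hodge}
The following facts can be found in \cite{De}, \cite{Sc} and \cite{PS}. After enlarging $B$, the mixed Hodge structures on the spaces $H^k(X_c;\Q)$, $c\in U$, form a variation. The weight filtration $W$ is given by local subsystems, the Hodge filtration depends holomorphically on $c$, and each $\Gr^W_m$ is a polarizable variation of pure Hodge structure admitting an integral lattice. On a smooth algebraic curve, a pure variation of this kind has semisimple monodromy, and it is constant if its monodromy is trivial. Also, a morphism of mixed Hodge structures which induces zero on $\Gr^W$ is zero.
\end{parag}

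\begin{corollary}\label{cor:hodge}
Suppose that $X_0$ is $\Q$-acyclic, and fix $k$.
\begin{enumerate}
\item For each $m$, the operator $T$ has finite order on $\Gr^W_mH^k(Y;\Q)$, and the Hodge structures $\Gr^W_mH^k(X_c;\Q)$, $c\in U$, are all isomorphic.
\item If $T$ has infinite order on $H^k(Y;\Q)$, then any given mixed Hodge structure is isomorphic to $H^k(X_c;\Q)$ for at most countably many $c$. In particular, $p$ is not isotrivial.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By \ref{thm:acyclic}, the monodromy group of $\Gr^W_m$ is generated by $T$. So $T$ is semisimple on $\Gr^W_m$. Its eigenvalues are roots of unity, hence it has finite order there. The variation $\Gr^W_m$ therefore becomes constant on a connected finite covering of $U$.

(b) Put $H=H^k(Y;\Q)$. The Hodge filtration defines a holomorphic map from the universal covering of $U$ to a flag variety of $H\otimes\C$. Suppose that uncountably many fibres have isomorphic mixed Hodge structures. Then this map sends an uncountable set into one orbit of the countable group $\GL(H)$. It takes some value uncountably often, and so it is constant. Consequently $T$ is an automorphism of the mixed Hodge structure $H$. By (a) there is $d\ge1$ such that $T^d-1$ vanishes on $\Gr^WH$. Then $T^d=1$, contrary to the hypothesis.
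\end{proof}

\begin{corollary}\label{cor:eigen}
Suppose that $X_0$ is smooth and contractible, and let $k>0$. Then each eigenvalue of $T$ on $H_k(Y;\Q)$ is a root of unity whose order has at least two distinct prime factors.
\end{corollary}

\begin{proof}
It suffices to treat cohomology. For any $\F$, the Gysin sequence shows that $\C^n\setminus X_0$ has the cohomology of a circle. By \ref{thm:acyclic}, the Leray spectral sequence over $\C^*$ gives exact sequences
$$
0\to\coker\big(T-1\mid H^{k-1}(Y)\big)\to H^k(\C^n\setminus X_0)\to\ker\big(T-1\mid H^k(Y)\big)\to0 .
$$
The cokernel on $H^0(Y)$ is nonzero, since $T$ fixes the constants. It follows that $T-1$ is bijective on $H^k(Y)$ for all $k>0$.

Let $\Lambda$ be the quotient of $H^k(Y;\Z)$ by its torsion. For each prime $\ell$, $\Lambda/\ell\Lambda$ is a subquotient of $H^k(Y;\Z/\ell\Z)$. So the determinant of $T-1$ on $\Lambda$ is $\pm1$. The characteristic polynomial of $T$ is a product of polynomials $\Phi_m$. As $\Phi_1(1)=0$, and $\Phi_m(1)=\ell$ whenever $m>1$ is a power of a prime $\ell$, these values of $m$ cannot occur.
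\end{proof}

\section{Piecewise homogeneous functions}
\label{sec:piecewise}

By a {\it pair\/} $(M,f)$ we mean a variety $M$ together with a regular function $f$ on it. The {\it sum\/} of two pairs $(M,f)$ and $(M',f')$ is $(M\times M',f+f')$.

\begin{definition}
A pair $(M,f)$ is {\it homogeneous of weight\/} $d\ge1$ if $\C^*$ acts continuously on $M$ in such a way that $f(\lambda\cdot m)=\lambda^df(m)$. It is {\it piecewise homogeneous\/} if there is a chain of closed subvarieties $\varnothing=M_0\subseteq\dots\subseteq M_e=M$ such that each {\it piece\/} $(M_i\setminus M_{i-1},f)$ is homogeneous.
\end{definition}

No compatibility is required between the actions on different pieces; this is what will allow monodromy of infinite order. Sums and disjoint unions of piecewise homogeneous pairs are piecewise homogeneous.

\begin{parag}\label{par:V}
Let $(M,f)$ be piecewise homogeneous and consider the projection
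$$
\sigma:\{\,(m,\theta)\in M\times S^1\mid \re(\theta^{-1}f(m))\le0\,\}\longrightarrow S^1 .
$$
If the pair is homogeneous, then $\sigma$ is a fibre bundle, and so is $f$ over $\C^*$. In general, the long exact sequences attached to the chain $(M_i)$ show that the sheaves $R^k\sigma_!\F$ are locally constant, and that the sheaves $R^kf_!\F$ are locally constant on $\C^*$. The stalk of $R^k\sigma_!\F$ at $\theta=1$ is the finite dimensional space
$$
V^k(M,f)=H^k_c\big(\{\re f\le0\}\big).
$$
We regard it as an $\F[T]$-module, with $T$ acting by monodromy.

Up to conventions, $V^*$ is the Fourier--Sato transform of $Rf_!\F$ (see \cite{KS}). Result \ref{lem:sum} below is a version of the global Sebastiani--Thom theorem of \cite{Ne}, and the use of auxiliary linear variables in \ref{prop:realize} is the well-known ``dimensional reduction'' (compare \cite{DMSS}). We include proofs, as they are short in the present setting.
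\end{parag}

\begin{lemma}\label{lem:rules}
\mbox{}
\begin{enumerate}
\item If $(M,f)$ is homogeneous of weight $d$, then $T^d=1$ on $V^*(M,f)$.
\item If $f=0$, then $V^*(M,f)=H^*_c(M)$ and $T=1$.
\item If $M=M'\times\C$ and $f$ is the second projection, then $(M,f)$ is homogeneous and $V^*(M,f)=0$.
\item Let $Z\subseteq M$ be a closed subvariety such that $(Z,f)$ and $(M\setminus Z,f)$ are piecewise homogeneous. Then so is $(M,f)$, and there is an exact sequence of $\F[T]$-modules
$$
\cdots\to V^k(M\setminus Z,f)\to V^k(M,f)\to V^k(Z,f)\to V^{k+1}(M\setminus Z,f)\to\cdots
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the monodromy of $\sigma$ is given by the action of $e^{2\pi i/d}$. Assertion (b) is clear. Assertion (c) holds because a closed half-plane has no cohomology with compact supports. Assertion (d) is the exact sequence of $R\sigma_!$ for a closed subset and its complement.
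\end{proof}

\begin{lemma}\label{lem:sum}
If $(M,f)$ and $(M',f')$ are piecewise homogeneous, then
$$
V^*(M\times M',f+f')\ \isom\ V^*(M,f)\otimes_\F V^*(M',f'),
$$
where $T$ acts on the right hand side as $T\otimes T$.
\end{lemma}

\begin{proof}
The product $\{\re f\le0\}\times\{\re f'\le0\}$ is closed in $\{\re(f+f')\le0\}$. Its complement is the disjoint union of the two relatively open sets
$$
\{\,0<\re f\le-\re f'\,\}\qquad\text{and}\qquad\{\,0<\re f'\le-\re f\,\}.
$$
Project the first one to $M'$. Each nonempty fibre is the inverse image under $f$ of a strip $(0,a]\times\R\subset\C^*$. The sheaves $R^kf_!\F$ are constant on this strip, and $H_c^*\big((0,a]\times\R\big)=0$. So the fibres have no cohomology with compact supports, and neither has the first set. The second set is treated in the same way.

Restriction to the product is therefore an isomorphism on $H^*_c$. This restriction is defined for the whole family over $S^1$, so it commutes with monodromy. The K\"unneth formula finishes the proof.
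\end{proof}

\begin{lemma}\label{lem:poly}
Let $p$ be a nonconstant polynomial such that $(\C^n,p)$ is piecewise homogeneous, and let $Y$ be as in \ref{par:standard}.
\begin{enumerate}
\item $V^k(\C^n,p)\isom\widetilde H_{2n-1-k}(Y)$ as $\F[T]$-modules.
\item If $X_0$ is smooth and $T-1$ is bijective on $V^*(\C^n,p)$, then $X_0$ is $\F$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since the sheaves $R^kp_!\F$ are locally constant on $\C^*$, we have $H^k_c(\{\re p>0\})\isom H_c^{k-2}(Y)$. Letting the half-plane turn, we obtain a $T$-equivariant exact sequence
$$
H_c^{k-2}(Y)\to H^k_c(\C^n)\to V^k(\C^n,p)\to H_c^{k-1}(Y)\to H_c^{k+1}(\C^n).
$$
The only nonzero group $H^k_c(\C^n)$ is $H_c^{2n}(\C^n)=\F$, and the map to it is surjective because $\{\re p>0\}$ is a nonempty open set. Thus $V^k(\C^n,p)$ equals $H_c^{k-1}(Y)$ for $k\neq2n-1$, and equals the kernel of the trace map $H_c^{2n-2}(Y)\to\F$ for $k=2n-1$. Poincar\'e duality on $Y$ gives (a).

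(b) A local system on $\C^*$ on which $T-1$ is bijective has no cohomology with compact supports. So, in the Leray spectral sequence of $p:\C^n\setminus X_0\to\C^*$, only the constant quotient $\F$ of $R^{2n-2}p_!\F$ contributes. Hence $H_c^k(\C^n\setminus X_0)$ is $\F$ for $k=2n-1,\,2n$ and is zero otherwise. It follows that $H^k_c(X_0)$ is $\F$ for $k=2n-2$ and is zero otherwise. We conclude by Poincar\'e duality on $X_0$.
\end{proof}

For weighted homogeneous polynomials, a criterion like \ref{lem:poly}(b) is the usual way of recognizing acyclic hypersurfaces; compare \cite{Ka} and \cite{CD}. Taking $n=1$ in \ref{lem:poly}(a), we find
\begin{equation}\label{eq:power}
V^1(\C,t^d)\isom\F[T]/(N_d),\qquad V^k(\C,t^d)=0\ \text{ for }k\neq1 .
\end{equation}

\begin{proposition}\label{prop:realize}
Let $(M,f)$ be a piecewise homogeneous pair, with $M$ affine and nonempty. Suppose that $T-1$ is bijective on $V^*(M,f)$ for every field $\F$. Then there exist a polynomial $p:\C^n\to\C$ without critical points and an integer $e$ such that $X_0$ is contractible and
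$$
\widetilde H_{2n-2e-1-k}(Y)\ \isom\ V^k(M,f)
$$
as $\F[T]$-modules, for all $k$.
\end{proposition}

\begin{proof}
Embed $M$ as a closed subvariety of $\C^m$, with $m\ge\dim M+2$, in such a way that $f$ is the restriction of the first coordinate $w_1$. Let $a_1,\dots,a_e\in\C[w_1,\dots,w_m]$ have common zero set $M$. Put $n=m+e$ and
$$
p=w_1+u_1a_1^2+\dots+u_ea_e^2\ \in\ \C[w_1,\dots,w_m,u_1,\dots,u_e].
$$
At a point where all $\partial p/\partial u_i$ vanish, all $a_i$ vanish and $dp=dw_1$. So $p$ has no critical point.

Let $Z_i\subseteq\C^n$ be defined by $a_1=\dots=a_i=0$, with $Z_0=\C^n$. On $Z_{i-1}\setminus Z_i$ the function $p$ can replace $u_i$ as a coordinate, so \ref{lem:rules}(c) applies to this piece. The pair $(Z_e,p)$ is the sum of $(M,f)$ and $(\C^e,0)$. Hence $(\C^n,p)$ is piecewise homogeneous and
$$
V^{k+2e}(\C^n,p)\isom V^k(M,f).
$$
By \ref{lem:poly}, the homology of $Y$ is as stated, and $X_0$ is $\F$-acyclic for every $\F$.

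In particular $X_0$ is smooth and connected, so its fundamental group is a quotient of that of the Zariski-open set $X_0\setminus Z_e$. This open set is a bundle with fibre $\C^{e-1}$ over $\C^m\setminus M$, and the latter is simply connected since $M$ has codimension at least two. So $X_0$ is simply connected, and therefore contractible.
\end{proof}

\section{The monodromy of a smooth contractible hypersurface}
\label{sec:monodromy}

We construct two kinds of pairs. The first kind supplies Jordan blocks and the second supplies eigenvalues.

\begin{parag}\label{par:D}
Let $D\subset\C^3$ be the zero set of
$$
a=s^2-s+x-xsv\ \in\ \C[x,s,v].
$$
On $D^*=D\cap\{x\neq0\}$ the function $s$ does not vanish, and $(x,s)$ identifies $D^*$ with $(\C^*)^2$. The complement $D_0=D\cap\{x=0\}$ consists of two disjoint lines, given by $s=0$ and $s=1$. We have $\partial a/\partial v\neq0$ on $D^*$ and $\partial a/\partial s\neq0$ on $D_0$. So $D$ is smooth and $x:D\to\C$ is a submersion. In particular $D^*$ is dense in $D$, and $D$ is irreducible.

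Let $\C^*$ act on $D^*$ by $(x,s)\mapsto(\lambda x,s)$, and trivially on $D_0$. This makes $(D,x)$ piecewise homogeneous, with two pieces of weight $1$.
\end{parag}

\begin{lemma}\label{lem:D}
We have $V^2(D,x)\isom\F[T]/(T-1)^2$, and $V^k(D,x)=0$ for $k\neq2$.
\end{lemma}

\begin{proof}
Use the winding numbers of $x$ and $s$ to identify $H_1(D^*)$ with $\F^2$. A meridian of the line $s=1$ has class $(1,0)$. Since $x=s(1-s+xv)$ on $D$, a meridian of the line $s=0$ has class $(1,1)$. So the map $H_0(D_0)\to H_1(D^*)$ in the Gysin sequence is bijective. As $D_0$ has no higher homology, that sequence shows that $\widetilde H_k(D)=0$ for $k\neq2$, and that $H_2(D)\isom H_2(D^*)\isom\F$ is generated by the torus $\Theta=\{|x|=|s|=1\}$.

For $\theta\in S^1$ put $D^+_\theta=\{\re(\theta^{-1}x)>0\}\subset D$. Duality on the manifold $D$ identifies the stalk at $\theta$ of $R^k\sigma_!\F$ with $H_{4-k}(D,D^+_\theta)$. A relative cycle whose boundary lies in $D^+_\theta$ for all $\theta$ in an arc defines a section of the local system over that arc.

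The set $D_1^+$ deformation retracts onto the circle $\gamma=\{x=1,\ |s|=1\}$. Hence $H_*(D,D^+_1)$ is concentrated in degree $2$, where we have
$$
0\to H_2(D)\to H_2(D,D_1^+)\to H_1(D_1^+)\to0 .
$$
A basis of the middle term is given by $\Theta$ and a chain $\delta$ with boundary $\gamma$. Clearly $T\Theta=\Theta$. To transport $\delta$ around $S^1$, one adds to it the cylinder swept out by the circles $\{x=\theta,\ |s|=1\}$. After a full turn this gives $T\delta=\delta\pm\Theta$.
\end{proof}

\begin{lemma}\label{lem:jordan}
For each $r\ge0$ there is a piecewise homogeneous pair $J_r$, with affine underlying variety, such that:
\begin{enumerate}
\item for every $\F$, the operator $T$ is unipotent on $V^*(J_r)$;
\item for $\F=\Q$, we have $V^{2r}(J_r)\isom\Q[T]/(T-1)^{r+1}$, and $V^k(J_r)=0$ for $k\neq2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_r$ be the symmetric power $\Sym^rD$, with the function $x_1+\dots+x_r$ (a point if $r=0$). Stratify it by the number of points lying on $D_0$. The pieces $\Sym^iD_0\times\Sym^{r-i}D^*$ are homogeneous of weight $1$, so (a) follows from \ref{lem:rules}(a) and \ref{lem:rules}(d).

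With rational coefficients, $V^*(J_r)$ is the space of invariants of the symmetric group in $V^*(D^r,x_1+\dots+x_r)$. The isomorphism of \ref{lem:sum} is induced by restriction, so it is compatible with permutations. Since $V^*(D,x)$ lies in even degree, we obtain $V^*(J_r)=\Sym^rV^2(D,x)$, placed in degree $2r$. Over $\Q$, the $r$-th symmetric power of a unipotent Jordan block of size $2$ is a single Jordan block of size $r+1$.
\end{proof}

\begin{lemma}\label{lem:cyclo}
For each prime power $q>1$ there is a piecewise homogeneous pair $C_q$, with affine underlying variety, such that:
\begin{enumerate}
\item for every $\F$, each eigenvalue of $T$ on $V^*(C_q)$ is a root of $N_q$;
\item for $\F=\Q$, we have $V^2(C_q)\isom\Q[T]/(\Phi_q)$, and $V^k(C_q)=0$ for $k<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the prime dividing $q$, and define $C_q=(M,f)$ by
$$
M=\{\,y^\ell=sw^\ell\,\}\subset\C^3,\qquad f=s^{q/\ell}.
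$$
Consider the finite morphism $\nu:\C^2\to M$ which sends $(t,w)$ to $(s,w,y)=(t^\ell,w,tw)$. It is an isomorphism over $M^*=M\cap\{w\neq0\}$, so $(M^*,f)\isom(\C\times\C^*,t^q)$. The complement of $M^*$ gives the pair $(\C,s^{q/\ell})$. Both pieces are homogeneous, and
$$
V^*(M^*,f)=V^1(\C,t^q)\otimes H^*_c(\C^*)
$$
lies in degrees $2$ and $3$. Since $N_{q/\ell}$ divides $N_q$, assertion (a) follows from \eqref{eq:power} and \ref{lem:rules}(d).

Now let $\F=\Q$. By \ref{lem:rules}(d), we have $V^0(C_q)=0$ and an exact sequence
$$
0\to V^1(C_q)\to V^1(\C,s^{q/\ell})\xrightarrow{\ \partial\ }V^2(M^*,f)\to V^2(C_q)\to0 .
$$
As $\nu$ is proper, $\partial$ factors as
$$
V^1(\C,s^{q/\ell})\xrightarrow{\ \nu^*\ }V^1(\C,t^q)\xrightarrow{\ \partial'\ }V^2(M^*,f),
$$
where $\partial'$ is the connecting map for the line $w=0$ in $(\C^2,t^q)$. The map $\nu^*$ is injective, being the pull-back along a quotient by a finite group. The map $\partial'$ is bijective because $V^*(\C^2,t^q)$ lies in degree $3$. So $V^1(C_q)=0$, and the characteristic polynomial of $T$ on $V^2(C_q)$ is the irreducible polynomial $N_q/N_{q/\ell}=\Phi_q$.
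\end{proof}

\begin{lemma}\label{lem:product}
Let $q_1,\dots,q_h>1$ be pairwise coprime integers, where $h\ge2$. If $\lambda_1,\dots,\lambda_h$ are elements of a field such that $N_{q_i}(\lambda_i)=0$ for all $i$, then $\lambda_1\cdots\lambda_h\neq1$.
\end{lemma}

\begin{proof}
We have $\lambda_i^{q_i}=1$. If the product were $1$, coprimality would force $\lambda_i=1$ for all $i$. Then $q_1=N_{q_1}(1)$ and $q_2=N_{q_2}(1)$ would both vanish in the field, which is impossible.
\end{proof}

We treat the explicit example first.

\begin{proposition}\label{prop:quartic}
Let $p:\C^6\to\C$ be the quartic \eqref{eq:quartic}. Then $p$ has no critical point, $X_0$ is contractible, and
$$
H_5(Y;\Q)\isom\Q[T]/(T^2-T+1)^2 .
$$
So $T$ has infinite order, and $p$ is not isotrivial.
\end{proposition}

\begin{proof}
We have $p=x+ua+z^2+t^3$, with $a$ as in \ref{par:D}. At a critical point we would have $a=0$ and $dx+u\,da=0$, which is impossible since $x$ is a submersion on $D$.

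On $\{a\neq0\}$ the function $p$ can replace $u$ as a coordinate. On $\{a=0\}$ we have the sum of the pairs $(D,x)$, $(\C,0)$, $(\C,z^2)$ and $(\C,t^3)$. So $(\C^6,p)$ is piecewise homogeneous. By \ref{lem:rules}, \ref{lem:sum}, \ref{lem:D} and \eqref{eq:power}, the space $V^*(\C^6,p)$ lies in degree $6$ and equals
$$
\F[T]/(T-1)^2\ \otimes\ \F[T]/(N_2)\ \otimes\ \F[T]/(N_3).
$$
The formula for $H_5(Y;\Q)$ follows from \ref{lem:poly}(a). By \ref{lem:product} and \ref{lem:poly}(b), $X_0$ is $\F$-acyclic for every $\F$.

Forgetting $u$ identifies $X_0\cap\{a\neq0\}$ with the complement in $\C^5$ of the irreducible hypersurface $D\times\C^2$. So the fundamental group of $X_0$ is generated by the conjugates of one meridian of that hypersurface. The $s$-axis lies in $X_0$, and on it $a=s^2-s$ has a simple zero at the origin. Thus a meridian bounds a disc in $X_0$. Hence $X_0$ is simply connected, and so contractible. The last assertion follows from \ref{cor:hodge}(b).
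\end{proof}

In the statement below, $Y$ is a general fibre of $p$ and $T$ is the monodromy around $0$. By \ref{thm:acyclic}, $T$ generates the whole monodromy group of $p$ on the rational homology of $Y$. The number $n$ of variables is not prescribed.

\begin{theorem}\label{thm:monodromy}
For an invertible square matrix $A$ with rational entries, the following are equivalent:
\begin{enumerate}
\item there exist a polynomial $p:\C^n\to\C$ and an integer $k>0$ such that $X_0$ is smooth and contractible, and $A$ is the matrix of $T$ in some basis of $H_k(Y;\Q)$;
\item each eigenvalue of $A$ is a root of unity whose order has at least two distinct prime factors.
\end{enumerate}
When these conditions hold, $p$ can be chosen without critical points.
\end{theorem}

\begin{proof}
That (a) implies (b) is \ref{cor:eigen}. Assume (b). The $\Q[T]$-module defined by $A$ is a direct sum of modules $\Q[T]/(\Phi_m^{\,r+1})$, where $r\ge0$ and $m$ has at least two distinct prime factors.

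Consider one summand. Write $m=q_1\cdots q_h$, where the $q_i>1$ are powers of distinct primes and $h\ge2$. Let $S$ be the sum of the pairs $C_{q_1},\dots,C_{q_h}$ and $J_r$. By \ref{lem:sum}, \ref{lem:jordan}(a), \ref{lem:cyclo}(a) and \ref{lem:product}, the operator $T-1$ is bijective on $V^*(S)$ for every $\F$. For $\F=\Q$, the lowest nonzero term of $V^*(S)$ is
$$
V^{2h+2r}(S)\isom\Q[T]/(\Phi_{q_1})\otimes\dots\otimes\Q[T]/(\Phi_{q_h})\otimes\Q[T]/(T-1)^{r+1}.
$$
Each primitive $m$-th root of unity is, in exactly one way, a product of primitive roots of orders $q_1,\dots,q_h$. So over $\C$ the operator $T$ has one Jordan block of size $r+1$ for each primitive $m$-th root of unity, and no other block. That is,
$$
V^{2h+2r}(S)\isom\Q[T]/(\Phi_m^{\,r+1}).
$$

Replacing $S$ by its sum with $(\C^j,0)$ raises all degrees by $2j$. We may therefore arrange that all summands of $A$ are obtained in the same even degree $2d$. Let $(M,f)$ be the disjoint union of the resulting pairs. It is affine and piecewise homogeneous, $T-1$ is bijective on $V^*(M,f)$ for every $\F$, and $V^{2d}(M,f)$ is the module defined by $A$ when $\F=\Q$.

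By \ref{prop:realize}, there is a polynomial $p$ without critical points such that $X_0$ is contractible and $\widetilde H_k(Y;\Q)\isom V^{2d}(M,f)$, where $k=2n-2e-1-2d$. This group is nonzero and $k$ is odd, so $k>0$. Thus (a) holds.
\end{proof}

\begin{remarks}
\mbox{}
\begin{enumerate}
\item The counterexamples \eqref{eq:p} and \eqref{eq:quartic} are of different natures. On $\{z\neq0\}$, the polynomial \eqref{eq:p} is homogeneous of weight $42$ for the action $(P,Q,z)\mapsto(\lambda^{-6}P,\lambda^{-7}Q,\lambda^{-42}z)$, and on $\{z=0\}$ it is a coordinate. So its monodromy satisfies $T^{42}=1$, by \ref{lem:rules} and \ref{lem:poly}(a).
\item By \ref{prop:quartic} and \ref{cor:hodge}(b), one cannot replace the graded pieces in \ref{cor:hodge}(a) by the whole mixed Hodge structure.
\item In all our examples the general fibres are birationally equivalent to one another. We do not know whether this follows from contractibility of $X_0$. Nor do we know whether $T$ can have infinite order when $X_0$ is smooth and contractible and $3\le n\le5$.
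\end{enumerate}
\end{remarks}

\end{document}
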